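\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Elementary integration over quantum permutation groups]{An elementary proof of the integration formula for quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Banica--Collins formula for the Haar state of the quantum
permutation group, for every $n\geq 4$, using only linear algebra and
the GNS construction. Tannakian duality is replaced by a trace
computation, and the Gram determinant by a unitriangular matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Wang's quantum permutation group \cite{wa} is described by the
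${\mathbb C}^*$-algebra $A_s(n)$, generated by the entries of a
universal $n\times n$ magic unitary $u$. Banica and Collins
\cite[Theorem 2.1]{bc} computed its Haar state for $n\geq 4$:
$$\int u_{i_1j_1}\ldots u_{i_kj_k}=\sum_{p,q\in NC(k)}\delta_{pi}\delta_{qj}W_{kn}(p,q).$$

In this formula $W_{kn}$ is the inverse of the matrix
$G_{kn}(p,q)=n^{|p\vee q|}$, indexed by non-crossing partitions. That
the inverse exists is part of the theorem.

Each partition $p$ determines a tensor $\xi_p$. Given the general
theory of \cite{wo1}, the difficulty lies in two statements about
these tensors.
\begin{enumerate}
\item They span the fixed vectors of $u^{\otimes k}$. This is usually
obtained from Woronowicz's Tannakian duality \cite{wo2}, after
identifying a tensor category of diagrams \cite{ba}, \cite{bs}. The
simplest proof of the duality that we know is Malacarne's \cite{ma}.
It builds a Hopf $*$-algebra, and then applies the representation
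theory of compact quantum groups and the bicommutant theorem.
\item They are linearly independent for $n\geq 4$. No proof is written
out in \cite{bc}. One can use Tutte's computation of $\det G_{kn}$
\cite{tu}, revised and corrected by Jung \cite{ju}. One can also
rescale $G_{kn}$ into a Temperley--Lieb Gram matrix \cite{cp}, and use
the non-degeneracy of the latter \cite{dgg}.
\end{enumerate}

Here both statements are proved from the definitions. For (1), we
define a linear form by declaring its value on $u^{\otimes k}$ to be
the orthogonal projection onto the span of the $\xi_p$. Four moves on
partitions show that this respects the relations, and a trace
computation shows that the form is positive. For (2), we write down
product tensors $\eta_p$ whose scalar products with the $\xi_q$ form a
unitriangular matrix.
\begin{center}
\begin{tabular}[t]{|l|l|l|}
\hline Step&Earlier proofs&This paper\\
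\hline Haar state exists&Woronowicz's theorem&by construction\\
\hline Combinatorics&category of diagrams&four moves\\
\hline Spanning&Tannakian duality&a trace computation, GNS\\
\hline Independence&$\det G_{kn}$, or Temperley--Lieb&test tensors\\
\hline
\end{tabular}
\end{center}
\bigskip

Several ingredients have precedents. Positivity of the invariant form
on a Hopf $*$-algebra spanned by unitary corepresentations is a
general theorem \cite{dk}. Our argument for it adapts the standard
proof that a trace-preserving conditional expectation has a positive
Choi matrix. The closest work in spirit is that of Kar, Roberson,
Seppelt and Zeman \cite{krsz}, who read moment matrices of magic
unitaries as Choi matrices, in order to remove quantum groups from the
proof of a theorem on graph isomorphism. Hayase \cite{ha} passes from
algebraic Haar functionals to Haar states in a Boolean setting.

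As for independence, the coding of partitions by four letters goes
back at least to Flajolet \cite{fl}, and lexicographic triangularity
is a familiar device in invariant theory, see for instance \cite{mi}.
We have not found the tensors $\eta_p$ in the literature. The passage
from a projection to an inverse Gram matrix is the usual one
\cite{cs}, and the applications follow \cite{bc}.

Section 1 fixes notation. The two halves of the proof are in sections
2 and 3, and in section 4 we recover the free Poisson laws of
\cite{bc}.

\section{Quantum permutation groups}

Until section 3 the integer $n\geq 1$ is arbitrary. The letters
$a,b,c$ denote elements of $\{1,\ldots,n\}$, and $e_a$ are the
standard basis vectors of $V={\mathbb C}^n$.

\begin{definition}
$\mathcal A$ is the unital complex algebra with generators $u_{ab}$
and relations
\begin{align}
\sum_b u_{ab}&=1,& u_{ab}u_{cb}&=\delta_{ac}u_{ab},\label{r1}\\
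\sum_b u_{ba}&=1,& u_{ba}u_{bc}&=\delta_{ac}u_{ba},\label{r2}
\end{align}
with the involution $u_{ab}^*=u_{ab}$. Its enveloping
${\mathbb C}^*$-algebra is $A_s(n)$.
\end{definition}

A matrix of self-adjoint elements satisfying these relations is called
a magic unitary.

Let $u^{\otimes k}$ be the matrix with entries
$u_{i_1j_1}\ldots u_{i_kj_k}$, where $i,j\in\{1,\ldots,n\}^k$, and let
$u^{\otimes 0}=1$. Linear forms are applied to matrices entry by
entry. This operation commutes with multiplication by scalar matrices.

The comultiplication of $A_s(n)$ is the morphism
$\Delta(u_{ab})=\sum_c u_{ac}\otimes u_{cb}$. A Haar state is a state
$h$ such that $(h\otimes id)\Delta=(id\otimes h)\Delta=h(\cdot)1$.
Evaluated on monomials, this condition reads
\begin{equation}\label{haar}
h(u^{\otimes k})\,u^{\otimes k}=u^{\otimes k}\,h(u^{\otimes k})=h(u^{\otimes k})\qquad(k\geq 0).
\end{equation}

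A partition of $\{1,\ldots,k\}$ is non-crossing if there are no
$x<x'<y<y'$ with $x,y$ in one block and $x',y'$ in another. These
partitions form the set $NC(k)$, and $NC(0)$ consists of the empty
partition. We put $\delta_{pi}=1$ if the multi-index $i$ is constant
on each block of $p$, and $\delta_{pi}=0$ otherwise.

\begin{definition}
$F_k\subset V^{\otimes k}$ is the span of the tensors
$$\xi_p=\sum_i\delta_{pi}\,e_{i_1}\otimes\ldots\otimes e_{i_k},\qquad p\in NC(k),$$
and $P_k$ is the orthogonal projection onto $F_k$.
\end{definition}

The $\xi_p$ have real coordinates, so $P_k$ is a real symmetric
matrix. The next lemma is the easy and well-known half of statement
(1) of the introduction.

\begin{lemma}\label{fix}
We have $u^{\otimes k}P_k=P_k=P_ku^{\otimes k}$, as matrices over
$\mathcal A$.
\end{lemma}

\begin{proof}
By \eqref{r1}, the sum $\sum_b u_{a_1b}\ldots u_{a_mb}$ is $1$ if
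$a_1=\ldots=a_m$, and $0$ otherwise. In a non-crossing partition, the
block with the largest minimum is an interval. Summing first over the
index carried by this block, we get by induction on the number of
blocks
$$\sum_j\delta_{pj}\,u_{i_1j_1}\ldots u_{i_kj_k}=\delta_{pi}.$$

Thus $u^{\otimes k}\xi_p=\xi_p$, which gives the first equality. For
the second one, apply the automorphism $u_{ab}\mapsto u_{ba}$ of
$\mathcal A$ and transpose.
\end{proof}

\section{The Haar state}

We show that the entries of the matrices $P_k$ are the moments of a
state. First we check that they are compatible with the relations.

\begin{lemma}\label{form}
There is a linear form $\varphi$ on $\mathcal A$ with
$\varphi(u^{\otimes k})=P_k$ for all $k\geq 0$. It satisfies
$\varphi(1)=1$ and $\varphi(x^*)=\overline{\varphi(x)}$.
\end{lemma}

\begin{proof}
The formula defines $\varphi$ on the free algebra on the $u_{ab}$. We
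must show that it vanishes on the ideal of relations.

Define $U:{\mathbb C}\to V$ by $U1=\sum_a e_a$, and
$D:V\to V\otimes V$ by $De_a=e_a\otimes e_a$. The relations
\eqref{r1} are the entries of $uU=U$ and $u^{\otimes 2}D=Du$, and the
relations \eqref{r2} are the entries of $U^*u=U^*$ and
$D^*u^{\otimes 2}=uD^*$. Multiplying by monomials on both sides, we
see that the ideal is spanned by the entries of the matrices
$$u^{\otimes(k+1)}T-Tu^{\otimes k},\qquad T^*u^{\otimes(k+1)}-u^{\otimes k}T^*,$$
where $T:V^{\otimes k}\to V^{\otimes(k+1)}$ is $U$ or $D$, tensored on
both sides with identities. So it is enough to prove
$P_{k+1}T=TP_k$, the other required equality being its adjoint.

The maps $T,T^*$ act on a tensor $\xi_p$ by modifying $p$:
\begin{enumerate}
\item[(a)] $U$ inserts a singleton.
\item[(b)] $D$ replaces a point by two neighbouring points of the same block.
\item[(c)] $U^*$ deletes a point, with a factor $n$ if it was a singleton.
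\item[(d)] $D^*$ identifies two neighbouring points, merging their blocks.
\end{enumerate}

None of these moves creates a crossing. This is clear for (a), (b),
(c). For (d), let $x<y$ lie in a third block. Each of the merged
blocks is entirely inside or entirely outside $[x,y]$, and they are on
the same side because they contain neighbouring points.

Hence $TF_k\subset F_{k+1}$ and $T^*F_{k+1}\subset F_k$, which gives
$$TP_k=P_{k+1}TP_k=P_{k+1}T.$$

Finally, $\varphi(1)=P_0=1$. Reversing the order of the points
preserves $NC(k)$, so $\varphi$ takes the same real value on a
monomial and on its reverse. This gives the last assertion.
\end{proof}

We now come to the step which replaces Tannakian duality.

\begin{lemma}\label{pos}
We have $\varphi(xx^*)\geq 0$ for all $x\in\mathcal A$.
\end{lemma}

\begin{proof}
Monomials can be lengthened by multiplying by $\sum_b u_{1b}=1$, so
$x$ is a linear combination of the entries of a single matrix
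$v=u^{\otimes k}$. Consider three matrices, with rows and columns
indexed by pairs of multi-indices:
$$C_{ij,lm}=\varphi(v_{ij}v_{lm}^*),\qquad E_{ij,lm}=\delta_{ij}\delta_{lm},\qquad w_{ij,lm}=v_{il}\delta_{jm}.$$

We have to prove that the Hermitian matrix $C$ is positive
semidefinite. The matrix $E$ is positive semidefinite, of rank one,
and $C=\varphi(wEw^*)$.

By \eqref{r2} we have $\sum_b u_{ba}u_{bc}=\delta_{ac}$. Applying this
$k$ times, from the middle of the product outwards, gives
$\sum_i v_{ij}^*v_{il}=\sum_i v_{ij}v_{il}^*=\delta_{jl}$. Therefore
$$w^*w=1,\qquad \Tr(wYw^*)=\Tr(Y)\quad\mbox{for every scalar matrix }Y.$$

Next, $v_{ij}v_{lm}^*$ is the entry $(i\bar l,j\bar m)$ of
$u^{\otimes 2k}$, where the bar reverses a multi-index. So the
equality $u^{\otimes 2k}P_{2k}=P_{2k}$ of Lemma \ref{fix} says that
$$\sum_{i',l'}v_{ii'}\,C_{i'j,l'm}\,v_{ll'}^*=C_{ij,lm}.$$
In other words $wCw^*=C$, and hence $wC=Cw$.

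Let $\lambda$ be an eigenvalue of $C$, and let $Q\neq 0$ be its
spectral projection. Being a polynomial in $C$, the matrix $Q$
commutes with $w$. Thus
$$\lambda\Tr(Q)=\Tr(QC)=\varphi\big(\Tr(QwEw^*)\big)=\varphi\big(\Tr(wQEw^*)\big)=\Tr(QE)\geq 0,$$
and so $\lambda\geq 0$.
\end{proof}

\begin{theorem}\label{state}
$A_s(n)$ has a unique Haar state, denoted $\int$, and
$$\int u^{\otimes k}=P_k.$$
The space of fixed vectors of $u^{\otimes k}$ is $F_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{pos}, the form $\langle x,y\rangle=\varphi(y^*x)$ on
$\mathcal A$ is positive semidefinite. Let $H$ be the associated
Hilbert space. Since $u_{ab}$ is a self-adjoint idempotent, we have
$$\|x\|^2=\|u_{ab}x\|^2+\|(1-u_{ab})x\|^2.$$

So the left multiplications by the $u_{ab}$ define bounded operators
on $H$. They form a magic unitary, and therefore give a representation
of $A_s(n)$. The vector state $h$ at the class of $1$ satisfies
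$h(u^{\otimes k})=P_k$, and \eqref{haar} holds by Lemma \ref{fix}. If
$h'$ is any Haar state, then $h'=(h'\otimes h)\Delta=h$.

The vectors of $F_k$ are fixed, by Lemma \ref{fix}. Conversely,
applying $h$ to $u^{\otimes k}\xi=\xi$ gives $P_k\xi=\xi$.
\end{proof}

\section{Integration formula}

From now on $n\geq 4$. It remains to prove that the $\xi_p$ are
linearly independent.

\begin{definition}
The type of a point $r$ in a partition $p\in NC(k)$ is
$$t_p(r)=\begin{cases}
1&\mbox{if $r$ is first but not last in its block,}\\
2&\mbox{if $r$ is both first and last,}\\
3&\mbox{if $r$ is neither first nor last,}\\
4&\mbox{if $r$ is last but not first.}
\end{cases}$$
A block $B$ is open at $r$ if $\min B<r\leq\max B$. Among the blocks
open at $r$, if there are any, the one with the largest minimum is
called innermost.
\end{definition}

Read the points from left to right. A point of type $1$ or $2$ starts
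a block. A point of type $3$ or $4$ belongs to the innermost open
block, since otherwise its own block would cross that one. In both
cases the block is open at the next point exactly when the type is $1$
or $3$.

By induction, the types of $1,\ldots,r-1$ determine the restriction of
$p$ to these points, and determine which parts of this restriction
come from blocks open at $r$. In particular the word $t_p$ determines
$p$. We order $NC(k)$ by the lexicographic order of these words.

\begin{definition}
Colour the blocks of $p$ with the colours $1$ and $3$, from left to
right: a block starting at $r$ gets the colour opposite to that of the
innermost block open at $r$, or the colour $1$ if none is open. Set
$$\eta_p=f_1\otimes\ldots\otimes f_k,\qquad
f_r=\begin{cases}
e_c-e_{c+1}&\mbox{if }t_p(r)=1,\\
e_c+e_{c+1}&\mbox{if }t_p(r)=3,\\
e_c&\mbox{if }t_p(r)=2,4,
\end{cases}$$
where $c$ is the colour of the block containing $r$.
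\end{definition}

This definition involves $e_1,e_2,e_3,e_4$, and it is the only place
where $n\geq 4$ is needed. For $k=3$ the tensors and their scalar
products are as follows, with $q$ running in the same order as $p$:
$$\begin{array}{|c|c|c|ccccc|}
\hline p&t_p&\eta_p&\multicolumn{5}{c|}{\langle\eta_p,\xi_q\rangle}\\
\hline
\{1,3\}\{2\}&124&(e_1-e_2)\otimes e_3\otimes e_1&1&0&0&0&0\\
\{1,2,3\}&134&(e_1-e_2)\otimes(e_1+e_2)\otimes e_1&2&1&0&0&0\\
\{1,2\}\{3\}&142&(e_1-e_2)\otimes e_1\otimes e_1&1&1&1&0&0\\
\{1\}\{2,3\}&214&e_1\otimes(e_1-e_2)\otimes e_1&0&1&1&1&0\\
\{1\}\{2\}\{3\}&222&e_1\otimes e_1\otimes e_1&1&1&1&1&1\\
\hline
\end{array}$$

\begin{proposition}\label{tri}
We have $\langle\eta_p,\xi_p\rangle=1$, and
$\langle\eta_p,\xi_q\rangle=0$ for $p<q$. Hence the tensors $\xi_p$,
$p\in NC(k)$, are linearly independent.
\end{proposition}

\begin{proof}
For a set of points $B$, let $f_B$ be the coordinatewise product of
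the vectors $f_r$, $r\in B$. The definition of $\xi_q$ gives
$$\langle\eta_p,\xi_q\rangle=\prod_{B\in q}\ \sum_{a=1}^n f_B(a).$$

If $B$ is a block of $p$, of colour $c$, then $f_B=e_c$. This proves
the first equality.

Now let $p<q$, and let $r$ be the first point where the types differ,
so that $t_p(r)<t_q(r)$. We claim that the block $B$ of $q$ containing
$r$ contributes a zero factor. If $t_q(r)=2$, then $B=\{r\}$ and
$t_p(r)=1$. So $f_B$ is of the form $e_c-e_{c+1}$, and its coordinates
sum to zero.

Otherwise $t_q(r)\geq 3$, and $B$ is the innermost block of $q$ open
at $r$. Since the types agree before $r$, the partition $p$ also has
an innermost block $B'$ open at $r$, and $B,B'$ have the same points
before $r$. Let $c$ be the colour of $B'$. There are two cases.
\begin{enumerate}
\item[(a)] $t_p(r)\leq 2$. Then $r$ starts a block of $p$ whose colour
is opposite to $c$. The vectors $f_r$ and $f_{\min B}$ have disjoint
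supports, so $f_B=0$.
\item[(b)] $t_p(r)=3$ and $t_q(r)=4$. Then $B$ ends at $r$, and
consists of the first point of $B'$ and of some points of $B'$ having
type $3$ in $p$. So $f_B=e_c-e_{c+1}$, and the sum is again zero.
\end{enumerate}

The matrix $(\langle\eta_p,\xi_q\rangle)$ is thus unitriangular, and
independence follows.
\end{proof}

Let $p\vee q$ be the join in the lattice of all partitions, and let
$|p|$ be the number of blocks. For any integer $s\geq 1$ we put
\begin{equation}\label{gram}
G_{ks}(p,q)=\sum_{i\in\{1,\ldots,s\}^k}\delta_{pi}\delta_{qi}=s^{|p\vee q|},\qquad p,q\in NC(k).
\end{equation}

We can now prove the main theorem of \cite{bc}.

\begin{theorem}\label{main}
For $n\geq 4$ and every $k$ the matrix $G_{kn}$ is invertible, and its
inverse $W_{kn}$ satisfies
$$\int u_{i_1j_1}\ldots u_{i_kj_k}=\sum_{p,q\in NC(k)}\delta_{pi}\delta_{qj}W_{kn}(p,q).$$
\end{theorem}

\begin{proof}
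Let $X$ be the matrix with columns $\xi_p$, so that
$X_{ip}=\delta_{pi}$ and $G_{kn}=X^*X$. By Proposition \ref{tri} the
matrix $X$ is injective. Hence $X^*X$ is invertible, and the
orthogonal projection onto the range of $X$ is
$P_k=X(X^*X)^{-1}X^*$. The formula is now the entry $(i,j)$ of the
equality in Theorem \ref{state}.
\end{proof}

\begin{corollary}\label{mom}
For $n\geq 4$ and $1\leq s\leq n$ we have
$$\int(u_{11}+\ldots+u_{ss})^k=\Tr(G_{kn}^{-1}G_{ks}).$$
\end{corollary}

\begin{proof}
Take $j=i$ in Theorem \ref{main}, sum over $i\in\{1,\ldots,s\}^k$, and
use \eqref{gram}.
\end{proof}

\section{Asymptotic laws}

For completeness we deduce the limit theorem of \cite{bc}, by the
method used there, keeping track of the error term.

The free Poisson law $\mu_t$ of parameter $t>0$ is the compactly
supported probability measure whose $k$-th moment is
$\sum_{p\in NC(k)}t^{|p|}$. See \cite[Lecture 12]{ns}.

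\begin{lemma}\label{est}
For fixed $k\geq 1$ and $n\to\infty$ we have, uniformly in
$1\leq s\leq n$,
$$\int(u_{11}+\ldots+u_{ss})^k=\sum_{p\in NC(k)}\left(\frac{s}{n}\right)^{|p|}+O\left(\frac{s}{n}\cdot n^{-1/2}\right).$$
\end{lemma}

\begin{proof}
Put $d(p,q)=(|p|+|q|)/2$, so that $d(p,q)\geq 1$. If $p\neq q$, then
$p\vee q$ is strictly coarser than at least one of $p,q$, so
$|p\vee q|\leq d(p,q)-1/2$. The matrix with entries
$n^{-|p|/2}G_{kn}(p,q)n^{-|q|/2}$ is therefore $1+O(n^{-1/2})$, and so
is its inverse. This means that
$$W_{kn}(p,q)=n^{-d(p,q)}\big(\delta_{p=q}+O(n^{-1/2})\big).$$

Insert this in Corollary \ref{mom}. The error is as stated, because
$$n^{-d(p,q)}G_{ks}(q,p)\leq(s/n)^{d(p,q)}\leq s/n$$
for all $p,q$.
\end{proof}

\begin{theorem}
Consider $\chi_s=u_{11}+\ldots+u_{ss}\in A_s(n)$, with
$1\leq s\leq n$.
\begin{enumerate}
\item If $s=o(n)$, each moment of $\chi_s$ of order $k\geq 1$ is
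equivalent to $s/n$, the corresponding moment of a projection of trace
$s/n$.
\item If $s=tn+o(n)$ with $0<t\leq 1$, the law of $\chi_s$ converges
to $\mu_t$, in moments and weakly.
\item For every $n\geq 4$, the law of $\chi_n$ is exactly $\mu_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Lemma \ref{est}, since just one partition
has a single block. The same lemma gives the convergence of moments in
(2). In (3), Corollary \ref{mom} shows that the $k$-th moment is
$\#NC(k)$. Since $\mu_t$ has compact support, it is determined by its
moments, and the statements about laws follow.
\end{proof}

\end{document}
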